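\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{cite}

\newcommand{\U}{$U_q(\mathfrak{sl}_n)$}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\End}{End}

\begin{document}

\begin{center}
{\Large Positivity of $U_q(\mathfrak{sl}_n)$ web models\\[3pt]
and $\mathbb{Z}_n$ spin interfaces beyond the special point}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lafay, Gainutdinov and Jacobsen showed that their \U\ web model describes the domain walls of a $\mathbb{Z}_n$ spin model at $q=e^{i\pi/(n+1)}$. For every $n\ge2$, we extend this correspondence to all $q>0$ and all $q=e^{i\theta}$ with $|\theta|<\pi/n$. We prove that this is exactly the set of $q$ for which every closed web has a positive weight, and we give explicit upper and lower bounds on the weights. On this set the webs are the domain walls of a probability measure on spins. Changing one spin changes the non-local part of its energy by at most $(8n-14)\,|\log[n]_q|$, uniformly in the volume. At the special point the bounds collapse to the known equivalence. As applications, we show that for $n\ge3$ the webs undergo a percolation transition at every such $q$, and we complete the equivalence with open boundaries for even $n$.
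\end{abstract}

\section{Introduction}

The O($N$) loop model on the hexagonal lattice \cite{Nienhuis} describes Ising domain walls at $N=1$. For every other $N>0$ it is still a probability measure on Ising spins, with a non-local interaction. Flipping one spin changes the number of loops by at most two, so the non-local weight changes by a bounded factor. These two elementary facts, positivity and \emph{finite energy}, underlie the probabilistic study of loop models.

Lafay, Gainutdinov and Jacobsen \cite{LGJ1} introduced higher-rank models, in which loops are replaced by the webs of \cite{Kuperberg,MOY,CKM}. Their main result is that a suitably normalised, or \emph{dressed}, weight $w'(c)$ satisfies
\begin{equation}\label{special}
 w'(c)=1\quad\text{for every closed web $c$, at}\quad q=q_*:=e^{i\pi/(n+1)}.
\end{equation}
The web model at $q_*$ is therefore a $\mathbb{Z}_n$ spin model. The same authors later gave a vertex formulation with complex weights and a numerical phase diagram for $n=3$ \cite{LGJ2}. For the rank-two spiders they found integrable manifolds, and spin equivalences at isolated roots of unity \cite{LGJ3}.

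Critical behaviour is expected for $|q|=1$, where even the sign of a web weight is unclear when $n\ge4$. The weight is a Laurent polynomial with non-negative coefficients \cite{MOY}, which settles the case $q>0$. Its degree grows with the size of the web, however, so this gives no arc of the unit circle that works for all webs. Nor does unitarity: the relevant Hecke algebra representations are unitary for all numbers of strands only at a discrete set of angles \cite{Wenzl}.

\smallskip
The purpose of this paper is to establish positivity and finite energy in every rank, on the set
\begin{equation}\label{Qn}
 \Q_n=(0,\infty)\cup\{e^{i\theta}:\ |\theta|<\pi/n\}.
\end{equation}
No larger set is possible. Let $s(c)$ be the number of loops obtained when each edge $e$ of $c$, with label $k(e)$, is replaced by $k(e)$ parallel strands. Our main result is that, \emph{for all $n\ge2$, all $q\in\Q_n$ and all closed simple webs $c$,}
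\begin{equation}\label{main}
 \frac{w'(c)}{[n]^{s(c)}}\quad\text{lies between}\quad 1\quad\text{and}\quad\prod_e\rho_{k(e)},
 \qquad\text{where}\quad\rho_k=[n]^{-k}\qb{n}{k}>0.
\end{equation}
\emph{Moreover, if two spin configurations $\sigma,\sigma'$ differ at one site, their domain walls satisfy}
\begin{equation}\label{flip}
 \big|\log w'(c(\sigma'))-\log w'(c(\sigma))\big|\ \le\ (8n-14)\,\big|\log[n]\big|.
\end{equation}
At $q_*$ we have $[n]=\rho_k=1$, and \eqref{main} becomes \eqref{special}. Our proof does not use \eqref{special}.

The proof combines two classical facts. The Hecke generators have non-negative matrices in the Kazhdan--Lusztig basis, for any number of strands \cite{KL79,KL80}. On at most $n$ strands, the Hecke algebra is unitary throughout $\Q_n$ \cite{Wenzl}. The comparison of webs with canonical bases is well established \cite{KK,Mackaay}, and positivity of Kazhdan--Lusztig structure constants has been refined to unimodality \cite{EW}. To our knowledge, the positivity of all webs on $\Q_n$ for $n\ge4$ and the bounds \eqref{main}--\eqref{flip} are new.

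In Section~\ref{sec:kup} we explain the mechanism for $n=3$, where it is elementary. Section~\ref{sec:general} treats general $n$, proving \eqref{main} and the optimality of $\Q_n$. In Section~\ref{sec:spin} we prove \eqref{flip} and deduce a percolation transition for all $n\ge3$ and $q\in\Q_n$. Section~\ref{sec:open} deals with open boundaries, including the case of even $n$ left open in \cite{LGJ1}. We conclude in Section~\ref{sec:conc}. The algebraic step and a contour estimate are proved in the two appendices.

\medskip
\textbf{Notations.} For $q\in\mathbb{C}\setminus\{0\}$ we write
\[
 [k]=[k]_q=\frac{q^k-q^{-k}}{q-q^{-1}},\qquad [k]!=[1]\cdots[k],\qquad
 \qb{m}{k}=\frac{[m]!}{[k]!\,[m-k]!},\qquad D_k=\qb{n}{k},
\]
all understood as Laurent polynomials. On $\Q_n$ the numbers $[1],\dots,[n]$ are positive. The word ``between'' refers to a closed interval, with endpoints in either order.

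\section{Kuperberg web model}\label{sec:kup}

A Kuperberg web is an oriented trivalent plane graph whose vertices are sources or sinks. Its weight $w_{\rm K}$ is determined by three rules \cite{Kuperberg}: a loop is worth $[3]$, a digon is $[2]$ times an edge, and a square is the sum of its two smoothings. All these coefficients are positive on $\Q_3$, and hence so is $w_{\rm K}$. The dressed weight $w'$ includes a factor $[2]^{-1/2}$ per vertex.

Suppose that a closed web $c_1$ meets a disc in two parallel edges, a pattern that we call $u_1$. Let $u_2$ be the pattern in which the two edges merge and then split again, and let $c_2$ be obtained by substituting $u_2$ for $u_1$. The part $t$ of the web outside the disc has four legs. The only irreducible webs with these legs are $u_1$ and $u_2$, so the rules give $t=\alpha u_1+\beta u_2$ with $\alpha,\beta\ge0$. Closing up,
\[
 w_{\rm K}(c_1)=\alpha[3]^2+\beta[2][3],\qquad w_{\rm K}(c_2)=\alpha[2][3]+\beta[2]^2[3].
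\]
Thus $w'(c_2)/w'(c_1)$ is a weighted average of $1/[3]$ and $1$, however complicated $t$ may be. The special point $q=e^{i\pi/4}$ is where these two values coincide.

For $n\ge4$ the square rule of \cite{CKM} exchanges one square for another, and its use introduces subtractions. We shall see that the inequalities $\alpha,\beta\ge0$ survive nonetheless.

\section{\U\ web models}\label{sec:general}

\subsection{Definition of the models}

We recall the setting of \cite{LGJ1}. A \emph{simple web} is an oriented trivalent plane graph, possibly containing loops, whose edge labels lie in $\{1,\dots,n-1\}$ and form a conserved flow. Each vertex is thus a merge $(k,l)\to k+l$ or a split $k+l\to(k,l)$. The spider rules assign a Laurent polynomial $w_s(c)$ to a closed web. In particular, a loop labelled $k$ is worth $D_k$. Merges are associative, as are splits. A split $k+l\to(k,l)$ followed by the opposite merge equals $\qb{k+l}{k}$ times an edge.

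We use two known descriptions of this calculus.
\begin{itemize}
\item Over $\mathbb{C}(q)$, linear combinations of webs modulo the rules are exactly the \U\ intertwiners between tensor products of the exterior powers $\Lambda^k$ of $V=\Lambda^1$ and their duals \cite{CKM}. Here webs may contain \emph{tags}, which realise $(\Lambda^k)^*\cong\Lambda^{n-k}$ and can be moved and cancelled up to signs. The weight $w_s$ is multiplicative over connected components and invariant under isotopy on the sphere.
\item For a closed simple web, $w_s(c)$ is the state sum of \cite{MOY}; see \cite[Sec.~4.1]{LGJ1}. It contains one power of $q$ for each assignment of $k$-element subsets of $\mathbb{Z}_n$ to the edges labelled $k$, such that the sets combine by disjoint union at each vertex.
\end{itemize}
Such an assignment always exists. Indeed, the flow is the gradient of an integer height on the faces, and an edge between heights $h$ and $h+k$ can be given the set $\{h+1,\dots,h+k\}$ modulo $n$. Hence
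\begin{equation}\label{realq}
 w_s(c)>0\qquad\text{for real } q>0.
\end{equation}

A configuration of the web model is a closed simple web drawn on the hexagonal lattice $\mathbb{H}$, taken up to CPT transformations. Such a transformation reverses an oriented cycle and replaces each label $k$ on it by $n-k$, and it preserves $w_s$. The Boltzmann weight $w(c)$ is $w_s(c)$ times a fugacity for each occupied link, or \emph{bond}, and a fugacity for each vertex. The fugacities are CPT invariant, and we always take them to be positive.

The dressed weight of \cite{LGJ1} is defined for all $q\in\Q_n$ by
\begin{equation}\label{dressed}
 w'(c)=w_s(c)\prod_{\text{vertices }(k,l,k+l)}\qb{k+l}{k}^{-1/2}.
\end{equation}
It has a useful interpretation. Let $m_k:V^{\otimes k}\to\Lambda^k$ and $s_k:\Lambda^k\to V^{\otimes k}$ be the iterated merge and split. Since $m_ks_k=[k]!$, the operator
\begin{equation}
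 P_k=s_km_k/[k]!
\end{equation}
is a projector. Call the \emph{cable} of $c$ the collection of $s(c)$ loops obtained by replacing each edge labelled $k$ by $k$ parallel strands labelled $1$. Then $w'(c)$ is the weight of the cable with $P_{k(e)}$ inserted along each edge $e$. To see this, share each denominator $[k]!$ equally between the two ends of its edge. Collapsing digons at a vertex then leaves the factor
\[
 \frac{[k]!\,[l]!}{\sqrt{[k]!\,[l]!\,[k+l]!}}=\qb{k+l}{k}^{-1/2},
\]
while a loop labelled $k$ keeps its weight $D_k$.

\subsection{A local inequality}

For $1\le k\le n-2$, let $X_k=\Lambda^k\otimes V$. Let $u_1\in\End(X_k)$ be the identity, and let $u_2$ be the merge into an edge labelled $k+1$ followed by the opposite split. We call the replacement $u_1\to u_2$ a \emph{zip}. For $k=n-1$ we take instead $X_k=V^*\otimes V$, with $u_1$ the identity and $u_2$ a cap followed by a cup. The replacement is then a \emph{reconnection} of two antiparallel strands.

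In both cases $\End(X_k)$ has dimension two. Writing $\tr$ for the weight of the closure,
\begin{equation}\label{traces}
 u_2^2=[k+1]\,u_2,\qquad \tr u_1=[n]D_k,\qquad \tr u_2=[k+1]D_{k+1}=[n-k]D_k.
\end{equation}
As $u_2/[k+1]$ projects onto one of the two summands of $X_k$, the webs $u_1,u_2$ form a basis.

For $f\in\mathbb{C}(q)$, write $f\succeq0$ if $f$ is real and non-negative at all but finitely many points of $\Q_n$. This property is preserved by sums, products and quotients. In Appendix~\ref{app:A} we prove that every open simple web $t\in\End(X_k)$ satisfies
\begin{equation}\label{cone}
 t=\alpha u_1+\beta u_2,\qquad \alpha\succeq0,\quad\beta\succeq0.
\end{equation}

Let the closed simple web $c_2$ be obtained from $c_1$ by one replacement $u_1\to u_2$. An isotopy on the sphere gives $w_s(c_j)=\tr(u_jt)$ for a simple web $t$. By \eqref{traces} and \eqref{cone},
\[
 w_s(c_1)=\alpha\tr u_1+\beta\tr u_2,\qquad
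 w_s(c_2)=\frac{[n-k]}{[n]}\,\alpha\tr u_1+[k+1]\,\beta\tr u_2.
\]
Both $\alpha\tr u_1$ and $\beta\tr u_2$ are $\succeq0$. Therefore
\begin{equation}\label{local}
 w_s(c_2)\quad\text{lies between}\quad\frac{[n-k]}{[n]}\,w_s(c_1)\quad\text{and}\quad[k+1]\,w_s(c_1).
\end{equation}
This holds at all but finitely many points of $\Q_n$, and hence on all of $\Q_n$ by continuity. Both bounds are attained, by $t=u_1$ and $t=u_2$. For a reconnection they read $[n]^{\mp1}w_s(c_1)$, so they apply equally to the inverse move.

\subsection{The domain of positivity}

Fix $q\in\Q_n$. Consider closed diagrams made of strands labelled $1$ and projectors $P_j$ with $j\le n-1$. Each is a positive multiple of a simple web. For $j\le n-2$,
\[
 P_j\otimes1=\frac{(s_j\otimes1)\,u_1\,(m_j\otimes1)}{[j]!},\qquad
 P_{j+1}=\frac{(s_j\otimes1)\,u_2\,(m_j\otimes1)}{[j+1]!}.
\]
By \eqref{local}, replacing $P_j\otimes1$ by $P_{j+1}$ multiplies the weight by a factor between $1$ and
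\[
 r_j=\frac{[n-j]}{[n][j+1]}=1-\frac{[j][n+1]}{[n][j+1]}.
\]
The first expression shows that $r_j>0$ and $r_1\cdots r_{k-1}=\rho_k$. The second shows that all the $r_j$ lie on the same side of $1$. Building up $P_k$ one strand at a time, we obtain:
\begin{equation}\label{insert}
 \text{inserting $P_k$ multiplies the weight by a factor between $1$ and $\rho_k$.}
\end{equation}
We also see that $\rho_k$ lies between $1$ and $\rho_{n-1}=[n]^{2-n}$.

The cable of $c$ has weight $[n]^{s(c)}$. Applying \eqref{insert} once for each edge proves \eqref{main}. In particular, $w_s(c)>0$ on $\Q_n$ for every closed simple web.

Conversely, suppose that all closed simple webs have positive weight at some complex $q\ne0$. Loops give $D_k>0$ for $1\le k\le n-1$, including $D_1=[n]$. The theta graph with labels $1,k-1,k$ has weight $[k]D_k$, so $[k]>0$ for all $k\le n$. Now $[2]>0$ forces either $q>0$, or $q=e^{i\theta}$ with $|\theta|<\pi/2$. In the latter case, if $|\theta|\ge\pi/n$, the least $k$ with $k|\theta|\ge\pi$ would satisfy $k\le n$ and $[k]\le0$. We have thus shown
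\begin{equation}\label{iff}
 w_s(c)>0\ \text{ for all closed simple webs } c\quad\Longleftrightarrow\quad q\in\Q_n.
\end{equation}
Loops and theta graphs fit on two adjacent hexagons, so the same criterion holds for the lattice model.

\section{Relation with $\mathbb{Z}_n$ spin interfaces}\label{sec:spin}

Let $\mathbb{T}$ be the triangular lattice dual to $\mathbb{H}$, and let $\Omega$ be a finite set of its sites with connected complement. Consider spins $\sigma_i\in\{0,\dots,n-1\}$ that vanish outside $\Omega$. Label the link between unequal neighbours by $|\sigma_i-\sigma_j|$, and orient it with the larger spin on its right. This gives a simple web $c(\sigma)$. By \cite[Sec.~4.2]{LGJ1}, passing to its CPT class is a bijection onto the web configurations on the links bordering $\Omega$. We work in the plane, but the proof of \eqref{flip} applies unchanged on the cylinder.

By \eqref{dressed}, the Boltzmann weight factorises as
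\begin{equation}\label{factor}
 w(c(\sigma))=w_{\rm loc}(\sigma)\,w'(c(\sigma)).
\end{equation}
Here $w_{\rm loc}$ is a positive local spin weight. It consists of the bond fugacities, which are two-spin terms, and the vertex fugacities multiplied by $\qb{k+l}{k}^{1/2}$, which are three-spin terms. For $q\in\Q_n$, the web model is therefore the law of the domain walls under a probability measure $\mu_\Omega$ on spins.

\subsection{Changing one spin}

We now prove \eqref{flip}. Let $\sigma$ and $\sigma'$ differ only at the site $i$. The cable of $c(\sigma)$ consists of the level lines of $\sigma$, that is, the boundaries of the sets $\{\sigma\ge h\}$ for $1\le h\le n-1$. Since $P_k^2=P_k$, we may compute $w'(c(\sigma))$ by placing a projector on every bond.

Let $W(\sigma)$ be the weight of this diagram with the projectors omitted on the six links around $i$. By \eqref{insert},
\begin{equation}\label{six}
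 w'(c(\sigma))/W(\sigma)\quad\text{lies between}\quad1\quad\text{and}\quad[n]^{-6(n-2)},
\end{equation}
and the ratio for $\sigma'$ lies in the same interval.

In a neighbourhood of the hexagon $i$, the diagram for $W$ contains only disjoint level lines. Raising $\sigma_i$ from $h-1$ to $h$ affects only those of level $h$. If no neighbour has spin $\ge h$, a loop is created. If all six have, a loop is removed. Otherwise the neighbours with spin $\ge h$ form $r\le3$ arcs around $i$. The change joins these arcs through the hexagon, which takes $r-1\le2$ reconnections. In each case $\log W$ changes by at most $2|\log[n]|$, using \eqref{local} in the last one.

At most $n-1$ such steps, or their inverses, lead from $\sigma$ to $\sigma'$. Together with \eqref{six} this gives \eqref{flip}, because $6(n-2)+2(n-1)=8n-14$.

Put $\kappa=\max([n],[n]^{-1})^{8n-14}$. By \eqref{flip} and \eqref{factor}, the conditional law of one spin given all the others is within a factor $\kappa$ of the corresponding law for $w_{\rm loc}$. Changing the spins one at a time from $\sigma=0$, we also find that the partition functions of the two models obey
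\begin{equation}
 \kappa^{-|\Omega|}\,Z_{\rm loc}\ \le\ Z\ \le\ \kappa^{|\Omega|}\,Z_{\rm loc}.
\end{equation}
The constant $\kappa$ is independent of $\Omega$ and tends to $1$ as $q\to q_*$.

\subsection{A percolation transition}

Fix $n\ge3$, $q\in\Q_n$ and positive vertex fugacities, and give every bond the fugacity $x>0$. Write the Boltzmann weight as $x^{N(\sigma)}U(\sigma)$, where $N$ counts bonds. Changing a spin affects at most six vertices, so \eqref{flip} gives
\begin{equation}\label{K}
 K^{-1}\le U(\sigma')/U(\sigma)\le K
\end{equation}
for all finitely supported $\sigma,\sigma'$ differing at one site. Here and below, $K$ and $C$ denote constants independent of $x$ and of the domain. The value of $C$ may change from line to line.

Let $\Omega_L$ be an $L\times L$ rhombus. Translate a sample of $\mu_{\Omega_L}$ so that a uniformly chosen site of $\Omega_L$ is at the origin, and let $\mu$ be any subsequential weak limit as $L\to\infty$. We show that there are $0<x_-\le x_+<\infty$ such that, $\mu$-almost surely,
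\begin{subequations}
\begin{align}
 x<x_-:&\quad\text{every component of the web is finite},\label{small}\\
 x>x_+:&\quad\text{the web has exactly one infinite component}.\label{large}
\end{align}
\end{subequations}

A connected web with $m$ bonds has at most $m$ edges, at most $m$ vertices, and $s(c)\le nm$. By \eqref{main} its weight is at most $(Cx)^m$. Deleting a component leaves a valid configuration, and the weights are positive and multiplicative. So this web occurs as a component with probability at most $(Cx)^m$. At most $C^m$ connected labelled webs with $m$ bonds contain a given link. For small $x$ the component sizes therefore have an exponential tail, uniformly in $L$, which proves \eqref{small}.

For \eqref{large}, let $E_{i,\ell}$ be the event that the site $i$ starts a self-avoiding path of $\ell$ steps in $\mathbb{T}$ on which the spin is constant. We claim that for large $x$
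\begin{equation}\label{paths}
 \mu(E_{i,\ell})\le C\,2^{-\ell}\qquad\text{for all } i,\ell.
\end{equation}
Granting this, there is almost surely no infinite path of constant spin. By the Borel--Cantelli lemma, only finitely many circuits of constant spin surround the origin. The empty links of $\mathbb{H}$ are dual to the links joining equal spins, so we may apply planar duality \cite{Grimmett}. If all components of the web were finite, there would be infinitely many such circuits. If two were infinite, an infinite path of constant spin would separate them. Hence \eqref{large} follows.

Let us prove \eqref{paths} for $n\ge4$ and $x\ge1$ large. Call a site \emph{crowded} if at least two neighbours share its spin. Among six neighbours, at most three values occur twice or more, so some value occurs at most once. Changing the spin of a crowded site to that value gains at least one bond. By \eqref{K}, a site of $\Omega_L$ is thus crowded with conditional probability at most $3K/x$, given all other spins. Consequently $m$ pairwise non-adjacent sites are all crowded with probability at most $(3K/x)^m$. The $\ell-1$ interior sites of a path of constant spin are crowded, and at least a third of them lie on one of the three sublattices of $\mathbb{T}$. Thus
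\[
 \mu(E_{i,\ell})\le6^\ell\,(3K/x)^{(\ell-1)/3},
\]
which gives \eqref{paths}. The case $n=3$ requires a contour argument, given in Appendix~\ref{app:B}.

\section{Open boundaries and defects}\label{sec:open}

Consider a disc with a boundary condition $\mathcal{B}$, which prescribes the labels and orientations of the edges ending on its boundary. An open simple web $c$, dressed as in \eqref{dressed}, defines a vector $|c\rangle_d$ in the space $V_{\mathcal B}$ of open webs modulo the spider rules. To obtain Boltzmann weights one must choose a linear form on $V_{\mathcal B}$ \cite[Sec.~5]{LGJ1}.

Fix any open simple web $u$ with boundary condition $\mathcal{B}$, and let $\bar u$ be its mirror image with all arrows reversed. Gluing the dressed web $\bar u$ to the outside of the disc respects the spider rules, and so defines a linear form $F_u$. The flow is conserved across the boundary, so $c\cup\bar u$ is a closed simple web, and
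\begin{equation}\label{form}
 F_u(|c\rangle_d)=w'(c\cup\bar u)>0\qquad\text{for } q\in\Q_n.
\end{equation}
Each $F_u$ thus makes the open model a probability measure. The bound \eqref{flip} still holds for interior spins, since its proof involves only the neighbourhood of one hexagon.

At $q_*$, the weight in \eqref{form} equals $1$ for every $c$. Applying $F_u$ to any expansion $|c\rangle_d=\sum_iw_i|v_i\rangle_d$ in dressed open simple webs gives
\begin{equation}
 \sum_iw_i=1.
\end{equation}
This identity was obtained for odd $n$ and conjectured for even $n$ in \cite[Sec.~5.2]{LGJ1}. It was the missing step in the equivalence with the $\mathbb{Z}_n$ spin model with fixed boundary spins, which therefore holds for all $n\ge2$.

\section{Conclusion}\label{sec:conc}

We have determined the exact set of $q$ on which the \U\ web models with positive fugacities have positive weights. On this set they are spin systems with an explicit finite-energy bound. Both facts come from the sharp local inequality \eqref{local}, and the special point of \cite{LGJ1} is where its two bounds meet.

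We have not shown that the percolation transition occurs at a single value of $x$, nor that it is continuous. It would be interesting to compare it with the dilute critical point found numerically for $n=3$ in \cite{LGJ2}.

\appendix

\section{Proof of equation \eqref{cone}}\label{app:A}

We work over $\mathbb{C}(q)$ unless $q$ is explicitly specialised. We now allow edges labelled $n$, which carry the trivial representation $\Lambda^n$. All compositions $a=(a_1,a_2,\dots)$ below have parts in $\{1,\dots,n\}$. We write $\Lambda^a$, $s_a$ and $P_a$ for the tensor products of the $\Lambda^{a_j}$, $s_{a_j}$ and $P_{a_j}$. For an integer $d\ge2$ put
\[
 S=\Inv(V^{\otimes nd}),\qquad v_0=s_{(n^d)}(1)\in S.
\]
If $a$ is a composition of $nd$, then $s_a$ identifies $\Inv(\Lambda^a)$ with $P_aS$.

\subsection{Webs as products of projectors}

Up to a sign, any web with upward boundary edges is a composite of upward merges and splits with labels at most $n$, provided extra edges labelled $n$ are added at the bottom right and top right. This is the construction behind the ladder form of \cite[Sec.~5]{CKM}; see also \cite[Sec.~3]{LTV}.

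We recall the argument. Slice the web horizontally into elementary pieces, and use tags to turn each downward segment labelled $k$ into an upward one labelled $n-k$. Up to signs, a cap becomes a merge into an $n$-edge, which then ends. A vertex with lower labels $k,l$ becomes an ordinary merge if $k+l<n$. If $k+l>n$, it becomes the split $l\to(n-k,k+l-n)$ followed by a cap on $(k,n-k)$. Cups and the other vertices are treated upside down. Finally, an $n$-edge passes across a $k$-edge by one split and one merge, and this composite is $\pm$ the identity by tag cancellation. All loose ends of $n$-edges can therefore be led to the right, and then to the bottom or the top.

For a split $Y:\Lambda^{k+l}\to\Lambda^k\otimes\Lambda^l$ and the opposite merge $M$, associativity and the digon rule give
\[
 (s_k\otimes s_l)\,Y=s_{k+l},\qquad s_{k+l}\,M=\qb{k+l}{k}\,P_{k+l}\,(s_k\otimes s_l).
\]
Under the identifications $\Inv(\Lambda^a)\cong P_aS$, a split thus acts as an inclusion, and a merge as a multiple of a projector. For all sufficiently large $d$, a given web therefore acts on invariants as
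\begin{equation}\label{product}
 \pm f\,P_{a^{(r)}}\cdots P_{a^{(1)}},\qquad f\succeq0.
\end{equation}

\subsection{A basis in which the projectors are non-negative}

Let $b_i$ act as $[2]P_2$ on the factors $i,i+1$ of $V^{\otimes nd}$. These operators satisfy the Hecke relations
\[
 b_i^2=[2]b_i,\qquad b_ib_{i+1}b_i-b_i=b_{i+1}b_ib_{i+1}-b_{i+1},\qquad b_ib_j=b_jb_i\quad(|i-j|>1).
\]
By quantum Schur--Weyl duality \cite{Jimbo}, $S$ is an irreducible module over the Hecke algebra $H_{nd}$. By the same duality, $P_k$ is the action of the central idempotent $z_k\in H_k$ of the one-dimensional representation $b_i\mapsto[2]$. The coefficients of $[k]!\,z_k$ in the standard basis are Laurent polynomials, so $z_k$ can be specialised at any $q\in\Q_n$ when $k\le n$.

We use the following theorem of Kazhdan and Lusztig. Every irreducible module over the generic Hecke algebra of a symmetric group has a basis $(e_\xi)$, with sets of indices $I(\xi)$ and \emph{non-negative integers} $\nu(\eta,\xi)$, such that
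\begin{equation}\label{KL}
 b_ie_\xi=\begin{cases}[2]\,e_\xi,& i\in I(\xi),\\[2pt] \sum_{\eta:\ i\in I(\eta)}\nu(\eta,\xi)\,e_\eta,& i\notin I(\xi).\end{cases}
\end{equation}
These are the left cell representations of \cite[Thms.~1.3 and 1.4]{KL79}, written in the basis $C'_w$. The non-negativity is proved in \cite{KL80}. We fix such a basis of $S$.

By \eqref{KL}, the eigenspace $\{b_i=[2]\}$, which is the image of $b_i$, is spanned by the $e_\xi$ with $i\in I(\xi)$. Each $P_aS$ is an intersection of such eigenspaces. Hence
\begin{equation}\label{coordinate}
 P_aS\ \text{ is spanned by a subset of the basis.}
\end{equation}
In particular the line $P_{(n^d)}S$ contains a basis vector. After rescaling the whole basis by one common factor, we may assume that this vector is $v_0$.

The key point is that
\begin{equation}\label{Ppos}
 \text{all matrix entries of $P_a$ in this basis are non-negative on $\Q_n$.}
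\end{equation}
It suffices to treat one block of size $k$, with $2\le k\le n$. Fix $q\in\Q_n$. Since $[k]!\ne0$, the specialised algebra $H_k$ is semisimple. Its irreducible representations have the following orthogonal form on standard tableaux $\tau$ \cite[Sec.~2]{Wenzl}:
\[
 b_iv_\tau=\frac{[r+1]}{[r]}\,v_\tau+\frac{\sqrt{[r-1][r+1]}}{|[r]|}\,v_{\tau'}.
\]
Here $r$ is the content of the box of $i+1$ minus that of the box of $i$. The tableau $\tau'$ has these two entries exchanged, and the second term is absent when $|r|=1$. Since $1\le|r|\le n-1$, these matrices are real and symmetric. Each $b_i/[2]$ is therefore an orthogonal projection.

We now use the averaged form of the method of alternating projections (cf.\ \cite{Halperin}). In each irreducible representation, the element
\[
 p=\frac{b_1+\dots+b_{k-1}}{(k-1)\,[2]}
\]
is symmetric with spectrum in $[0,1]$, and its fixed vectors are those fixed by every $b_i/[2]$. Such a vector spans a copy of the representation $b_i\mapsto[2]$. So $p^m$ equals $1$ in that representation and tends to $0$ in all the others. By semisimplicity, $p^m\to z_k$ in $H_k$, and hence in every finite-dimensional $H_k$-module.

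Apply this to the module \eqref{KL}, specialised at $q$ and restricted to the generators of the chosen block. There $p$ has non-negative entries, because $[2]>0$. So do its powers and their limit. This proves \eqref{Ppos}. Note that unitarity was needed only on $k\le n$ strands, and never on all $nd$ of them.

\subsection{Webs with four legs}

Bending the two lower legs upward and using tags identifies $\End(X_k)$ with $\Inv(\Lambda^a)$, where $a=(k,1,n-1,n-k)$. This includes the case $k=n-1$. Appending $d-2$ edges labelled $n$, we obtain an injective linear map $t\mapsto\hat t$ from $\End(X_k)$ to $S$.

Fix an open simple web $t$. Choose $d$ so large that \eqref{product} applies to $t$, $u_1$, $u_2$, and to the web which closes an element of $\End(X_k)$. For each $u\in\{t,u_1,u_2\}$, the vector $\hat u$ is then obtained by applying an operator \eqref{product} to $v_0$. By \eqref{Ppos}, there is a sign $\epsilon(u)$ such that all coordinates of $\epsilon(u)\hat u$ are $\succeq0$.

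These three signs agree. Indeed, \eqref{product} for the closing web gives a sign $\epsilon$ and a matrix $G$ with entries $\succeq0$, both independent of $u$, such that
\[
 (\tr u)\,v_0=\epsilon\,G\hat u.
\]
Hence $\epsilon\,\epsilon(u)\tr u\succeq0$. But $\tr u>0$ for real $q>0$ by \eqref{realq}, so $\epsilon(u)=\epsilon$.

Next, the two middle legs of $u_1$ form a cup, which is the split of an $n$-edge. The first two legs of $u_2$ come from the split of an edge labelled $k+1$. Therefore
\[
 \hat u_1\in P_{(k,\,n,\,n-k,\,n^{d-2})}S,\qquad \hat u_2\in P_{(k+1,\,n-1,\,n-k,\,n^{d-2})}S.
\]
These spaces are isomorphic to $\End(\Lambda^k)$ and $\mathrm{Hom}(\Lambda^k\otimes V,\Lambda^{k+1})$, so both are lines. By \eqref{coordinate}, $\epsilon\hat u_j=g_je_j$ for basis vectors $e_1,e_2$ and non-zero functions $g_1,g_2\succeq0$. We have $e_1\ne e_2$ because $u_1$ and $u_2$ are independent.

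Finally, write $t=\alpha u_1+\beta u_2$. Then $\epsilon\hat t=\alpha g_1e_1+\beta g_2e_2$, so $\alpha g_1\succeq0$ and $\beta g_2\succeq0$. Dividing by $g_1$ and $g_2$ proves \eqref{cone}.

\section{Proof of equation \eqref{paths} for $n=3$}\label{app:B}

We adapt the Peierls argument (see e.g.\ \cite{FV}) to the six proper three-colourings of $\mathbb{T}$. For $n=3$ the model is the Kuperberg web model \cite[Sec.~3.2]{LGJ1}. A permutation of the three spin values either preserves a web or reverses all its arrows, and both operations preserve its weight.

We first control the cost of permuting the spins in part of the lattice. Let $A$ be a finite set of sites, and let $A_1,A_2$ be the sets of sites at distance $1$ and $2$ from it. Let $\sigma^{\pi,A}$ be obtained from $\sigma$ by applying a permutation $\pi$ on $A$. Then
\begin{equation}\label{perm}
 U(\sigma)\le C^{|A_1|}\,U(\sigma^{\pi,A}).
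\end{equation}
To see this, reset $\sigma$ to $0$ on $A_1\cup A_2$. Reset $\sigma^{\pi,A}$ to $\pi(0)$ on $A_1$ and to $0$ on $A_2$. By \eqref{K} and $|A_2|\le6|A_1|$, this changes each weight by a factor at most $C^{|A_1|}$. In both new webs, the bonds bordering $A$ are disconnected from all other bonds. These parts agree up to reversal of arrows. The remaining parts agree except for at most $|A_1|$ separate loops between $A_1$ and $A_2$, each of weight $[3]>0$. Multiplicativity now gives \eqref{perm}.

Let $R$ be the convex polygon formed by the triangles of $\mathbb{T}$ with a corner in $\Omega_L$. Those that also have a corner outside $\Omega_L$ form a ring of $B=O(L)$ triangles. Call a triangle of $R$ \emph{bad} if it lies in this ring or has two equal spins. A \emph{contour} $\gamma$ is a connected component of the union of the closed bad triangles, and $|\gamma|$ is its number of triangles. The contour containing the ring is \emph{outer}, and the others are \emph{inner}.

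Let $O$ be a component of the complement of $\gamma$ in the plane, assumed bounded if $\gamma$ is outer. The triangles of $O$ touching $\gamma$ are not bad. Following the boundary of $O$, they form a chain in which successive triangles share a side. On all of them, $\sigma$ therefore agrees with one proper colouring $g_O$ of $\mathbb{T}$.

For inner $\gamma$, let $g$ be the colouring of the unbounded component. For outer $\gamma$, let $g$ be a fixed proper colouring. Define $\tilde\sigma$ by applying, in each bounded component $O$, the permutation that takes $g_O$ to $g$, and by setting $\tilde\sigma=g$ on the sites of $\gamma\cap\Omega_L$. This map has three properties.
\begin{itemize}
\item We have $U(\sigma)\le C^{|\gamma|}U(\tilde\sigma)$. Indeed, group the components into at most six sets according to their permutation, and apply \eqref{perm} to each set. Each time $A_1$ lies among the at most $3|\gamma|$ sites of $\gamma$. Then apply \eqref{K} to the sites of $\gamma\cap\Omega_L$.
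\item For given $\gamma$, the map is at most $3^{3|\gamma|}$ to one. The original spins on $\gamma$ determine every $g_O$, and hence determine $\sigma$ from $\tilde\sigma$.
\item The number of bonds increases by at least $|\gamma|/2$ for inner $\gamma$, and by at least $|\gamma|/2-2B$ for outer $\gamma$. To see this, count the sides with equal spins in each triangle. The count is unchanged outside $\gamma$. It drops by at least one in each triangle of $\gamma$ outside the ring, and grows by at most three in each triangle of the ring. Every side belongs to two triangles.
\end{itemize}
For $x\ge1$, a given $\gamma$ is consequently a contour with probability at most $(Cx^{-1/2})^{|\gamma|}$ if it is inner, and at most $x^{2B}(Cx^{-1/2})^{|\gamma|}$ if it is outer.

At most $C^m$ connected sets of $m$ triangles contain a given site. Fix $x$ large. The second estimate shows that the outer contour has $O(L)$ triangles, with a constant depending on $x$, with probability tending to one. A uniformly chosen site of $\Omega_L$ thus lies on it with probability tending to zero.

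A path of constant spin with $\ell$ steps inside $\Omega_L$ lies in a single contour, which has at least $\ell/3$ triangles. Letting $L\to\infty$ at fixed $\ell$, we obtain
\[
 \mu(E_{i,\ell})\le\sum_{m\ge\ell/3}(Cx^{-1/2})^m.
\]
For large $x$ this proves \eqref{paths}.

\end{document}
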